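# Undecidability and Intractability of Optimal Dynamic Information Provision

Claude

*Autonomous unpublished manuscript*

**Abstract.** An advisor observes a finite Markov chain and commits to a disclosure policy, with the aim of getting a myopic investor to invest as often as possible. Renault, Solan and Vieille showed that a greedy policy solves this problem for certain chains, and left the general case open. We show that the general case has no effective solution. It is undecidable whether the greedy policy is optimal, and whether the value reaches 1/2, even with 92 states, a stationary start and nearly independent draws. Computing the value to a prescribed number of digits is EXPTIME-complete. It is NP-hard to tell whether the advisor can obtain investment almost always or almost never. The undecidability and EXPTIME-hardness of the value carry over to Markov chain games with one informed player.

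## 1 Introduction

An expert who advises the same audience repeatedly must reckon with its memory: whatever he says to influence today's decision also shapes tomorrow's beliefs. Renault, Solan and Vieille (2017, henceforth RSV) isolate this difficulty in a minimal model. A state follows an exogenous Markov chain. In each round an investor, who learns about the state only from an advisor, decides whether to invest. The advisor earns a fee for each investment and commits to his disclosure rule.

With a single round, the problem is a fractional knapsack problem. The *greedy policy* repeats its solution in every round. RSV prove that this policy is optimal with two states, and also for renewal chains started from their invariant measure. They give a three-state example in which it is not, and they regard a solution for general chains as beyond reach. There are reasons to hope for one nonetheless. The advisor sees everything, the dynamics are exogenous, two messages suffice, and his problem is a linear program, albeit an infinite one.

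We prove that no such solution exists, in three senses. First, no algorithm can decide whether the greedy policy is optimal, or whether the value reaches a given level. In particular, the chains on which the greedy policy is optimal have no checkable description. Second, the value can be approximated in exponential time, and this task is EXPTIME-complete. Hence no algorithm is polynomial in the size of the problem and the number of digits required, and this conclusion rests on no unproved hypothesis. Third, unless P = NP, no polynomial algorithm can even distinguish values close to 1 from values close to 0. The source of all three results is the investor's belief. It can store a computation, and the wish to be obeyed forces the advisor to carry that computation out.

The model is a dynamic version of Kamenica and Gentzkow (2011). Explicit solutions of related models with two states are given by Ely (2017), Farhadi and Teneketzis (2022) and Ashkenazi-Golan et al. (2023). For general chains, Lehrer and Shaiderman (2026) characterize, through absorbing sets of beliefs, when the long-run value equals the static one. Our first result shows that no such criterion can be made effective. Shaiderman (2025) studies how the value varies with the discount factor. Persuading myopic receivers is tractable when their beliefs are exogenous (Gan et al., 2022), and when they see all past states or nothing of the past (Iyer, Xu and Zu, 2023). Dughmi and Xu (2017) prove inapproximability for static public persuasion of many receivers. Our third result is in that spirit, with rounds in place of receivers.

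Undecidability is known for probabilistic automata (Paz, 1971; Blondel and Canterini, 2003) and for partially observed control (Madani, Hanks and Condon, 2003). It persists under ergodicity conditions that make approximation possible (Chatterjee et al., 2024, 2026), and Asadi, Chatterjee and Lurie (2026) prove that approximation is EXPTIME-complete for a class of such control problems. There the decision maker controls the transitions and does not see the state, whereas here the opposite holds. From this literature we borrow the quadratic encoding of Post's problem, and Turakainen's (1969) device of hiding arbitrary matrices in perturbations of the uniform one. Letting a hidden state watch a single memory cell is an idea of Reif (1984). Finally, our results bear on the Markov chain games of Renault (2006), whose values have proved hard to compute even in one two-state example (Hörner et al., 2010; Bressaud and Quas, 2017).

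## 2 Model and Main Results

### 2.1 Model

The states $(\omega_n)_{n\ge1}$ form an irreducible aperiodic Markov chain on a finite set $\Omega$, with transition matrix $M$ and invariant measure $m$. Investing in state $\omega$ yields $r(\omega)$ to the investor. In round $n$ the advisor observes $\omega_n$ and sends a message, according to a rule to which he has committed. The investor observes only the messages. He invests ($a_n=1$) if the conditional expectation of $r(\omega_n)$ is nonnegative, and abstains ($a_n=0$) otherwise. The advisor maximizes
$$\mathbf E\Big[(1-\delta)\sum_{n\ge1}\delta^{n-1}a_n\Big].$$
We write $V_\delta(p)$ for the value when $\omega_1$ has law $p$. The long-run value is $V_1(m):=\lim_{\delta\to1}V_\delta(m)$, which exists (see Lemma 6). In algorithmic statements, all data are rational and written in binary.

### 2.2 A Reformulation

A *policy* is a law of $(\omega_n,a_n)_{n\ge1}$ under which $\omega_{n+1}$ has law $M(\omega_n,\cdot)$ given $(\omega_k,a_k)_{k\le n}$. Set
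$$s_n:=\mathbf E[a_nr(\omega_n)\mid a_1,\dots,a_{n-1}].$$
The policy is *obedient* if $s_n\ge0$ a.s. for all $n$. The investor's actions under any disclosure rule form an obedient policy. Conversely, if an obedient policy is used to generate messages, the investor invests whenever $a_n=1$. So $V_\delta(p)$ is the maximal payoff of an obedient policy from $p$, and we call $a_n$ the *signal*. The maximum is attained, since policies form a compact set for the convergence of finite-dimensional marginals.

Beliefs are row vectors, and we allow them to be unnormalized. For $x\in\mathbf R^\Omega_+$, let $|x|$ be its mass and let $W_\delta(x):=|x|V_\delta(x/|x|)/(1-\delta)$. A *split* of $x$ is a pair $y_0,y_1\ge0$ with $y_0+y_1=x$. It is obedient if $\langle y_1,r\rangle\ge0$. The dynamic programming equation reads
$$W_\delta(x)=\max\big\{|y_1|+\delta W_\delta(y_0M)+\delta W_\delta(y_1M)\big\},\tag{1}$$
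where the maximum is over obedient splits of $x$. Mixtures of obedient policies are obedient, so $W_\delta$ is concave. Being homogeneous and nonnegative, it is also superadditive and nondecreasing. The same holds for the optimal total payoff $w_t^\delta(x)$ over $t$ rounds, for which we allow $\delta=1$.

### 2.3 The greedy policy

At a belief $p$ with $\langle p,r\rangle\ge0$, the greedy policy discloses nothing. At any other belief it puts into $y_1$ all states with $r\ge0$. It then adds the remaining states in decreasing order of payoff, the last one partially, until $\langle y_1,r\rangle=0$. This split attains the static value $\widehat r(p):=\max|y_1|$, and it is unique when the negative payoffs are distinct.

We denote the payoff of the greedy policy by $\gamma_\delta(p)$. We call it optimal for $\delta=1$ if $V_\delta(m)-\gamma_\delta(m)\to0$ as $\delta\to1$.

### 2.4 Main Results

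All our results concern the initial distribution $m$, from which the greedy policy is optimal for every renewal chain. The first shows that the situation changes completely outside that class.

**Theorem 1.** *Fix $\delta_0\in(0,1)$ and $\eta>0$. There is a payoff function $r$ on $N=92$ states, with distinct negative values, for which the following holds. For each $\delta\in[\delta_0,1]$, given a matrix $M$ whose entries are all within $\eta/N$ of $1/N$, it is undecidable*

*(i) whether the greedy policy is optimal from $m$;*

*(ii) whether $V_\delta(m)\ge1/2$.*

In the instances we construct, $\widehat r(m)=1/2$. It is therefore also undecidable whether the investor's memory costs the advisor anything.

Theorem 1 is about exact questions. We next determine the complexity of approximation.

**Theorem 2.** *Given $M$, $r$, $\delta\in(0,1]$ and $\varepsilon>0$, the problem of computing $V_\delta(m)$ to within $\varepsilon$ can be solved in exponential time, and is EXPTIME-hard. Hardness holds both for $\delta=1$ and for inputs with $\delta<1$. For fixed $|\Omega|$ and $\delta<1$, the problem can be solved in time polynomial in the input size, $1/\varepsilon$ and $1/(1-\delta)$.*

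The hardness proof uses exponentially small $\varepsilon$. The problem remains hard at the coarsest possible precision.

**Theorem 3.** *For every fixed $\varepsilon>0$, it is NP-hard to distinguish instances with $V_\delta(m)\ge1-\varepsilon$ from instances with $V_\delta(m)\le\varepsilon$. This holds for $\delta=1$, and also with $1/(1-\delta)$ polynomial in $|\Omega|$.*

The proofs also apply to Markov chain games. In such a zero-sum game, player 1 observes the chain, the players choose actions simultaneously, and player 2 observes only past actions. When the state is constant, the limit value is given by the formula of Aumann and Maschler (1995). It is semialgebraic in the data, so it can be compared with any threshold. This is no longer possible when the state moves.

**Corollary 4.** *Consider Markov chain games started from $m$, in which each player has two actions. With 92 states and positive transitions, it is undecidable whether the value is at least $1/2$. This holds for each fixed discount factor in $(0,1)$ and for the limit value. With arbitrarily many states, computing the value to a prescribed precision is EXPTIME-hard.*

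We do not know the least number of states for which Theorem 1 holds. Nor do we know the exact complexity of approximation at fixed precision, which Theorems 2 and 3 place between NP-hard and EXPTIME.

## 3 Preparations

We will use the following elementary bounds. If a nonnegative sequence $(u_n)$ has a sum between $\lambda$ and $\Lambda$ over each block $\{jH+1,\dots,(j+1)H\}$, then
$$\frac{\lambda\delta^{H-1}}H\le(1-\delta)\sum_{n\ge1}\delta^{n-1}u_n\le\frac{\Lambda}{H\delta^{H-1}}.\tag{2}$$
We will also *shift* policies. If $(\omega_n,a_n)_n$ is a policy from $p$, then $(\omega_{k+n},a_{k+n})_n$ is a policy from $pM^k$. Its variable $s_n$ is a conditional expectation of the original $s_{k+n}$. In particular, shifting preserves obedience.

### 3.1 The loss of a policy

A *mistake* occurs in round $n$ if $a_n=0$ and $r(\omega_n)>-1$, or if $a_n=1$ and $r(\omega_n)<-1$. Define
$$U:=\sum_\omega m(\omega)\max\{0,1+r(\omega)\},\qquad \ell_n:=\mathbf E\big[|1+r(\omega_n)|\mathbf 1_{\text{mistake in round }n}\big]+\mathbf E|s_n|.$$
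We call $\ell_n$ the *loss* in round $n$. A policy is *flawless* if all its losses are zero. Note that $\max\{0,1+r\}-a(1+r)$ equals $|1+r|$ in case of a mistake and 0 otherwise. Hence every policy from $m$ satisfies
$$\mathbf E[a_n]+2\,\mathbf E[\min\{s_n,0\}]=U-\ell_n.\tag{3}$$

Let $v_\delta$ be the value of the Markov chain game with actions $a,b\in\{0,1\}$ and stage payoff $a(1+2b\,r(\omega))$ to player 1.

**Lemma 5.**

*(a) If a flawless policy exists from some initial distribution, then one exists from $m$, and $V_\delta(m)=v_\delta(m)=U$ for all $\delta$.*

*(b) If $\ell_1+\dots+\ell_H\ge\lambda$ for every policy from $m$, then $V_\delta(m)\le v_\delta(m)\le U-\lambda\delta^{H-1}/H$.*

*(c) If there is no flawless policy from $m$, the hypothesis of (b) holds for some $H$ and some $\lambda>0$.*

**Proof.** By following a policy, player 1 guarantees the left-hand side of (3) in round $n$. Conversely, against any strategy of player 1, player 2 can recursively play $b_n=\mathbf 1_{\{s_n<0\}}$. The resulting law of $(\omega_n,a_n)_n$ is a policy, and the payoff in round $n$ is again given by (3). Thus
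$$v_\delta(m)=U-\min\,(1-\delta)\sum_n\delta^{n-1}\ell_n,$$
where the minimum is over all policies from $m$. By (3), $V_\delta(m)$ is given by the same formula with the minimum restricted to obedient policies.

Each $\ell_n$ is continuous in the policy. By Jensen's inequality, the loss in round $n$ of a policy shifted by $k$ is at most $\ell_{k+n}$. The initial distributions that admit a flawless policy therefore form a closed set that is stable under $M$. If this set is nonempty it contains $m$, which gives (a). In (b), shifting shows that any $H$ consecutive rounds have total loss at least $\lambda$, and (2) applies. Part (c) follows by compactness. ∎

### 3.2 Finite horizons

**Lemma 6.** *For every $T$, one has $V_\delta(m)\le w^1_T(m)/(T\delta^{T-1})$. The limit $V_1(m)$ exists. If $qM^S\ge(1-\varepsilon)m$ for every distribution $q$, then*
$$(1-\varepsilon)\frac{w_T^1(m)}{T+S}\le V_1(m)\le\frac{w^1_T(m)}T.$$

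**Proof.** By shifting, an obedient policy from $m$ earns at most $w_T^1(m)$ in any $T$ consecutive rounds. The first assertion then follows from (2).

Now let the advisor alternate between $S$ rounds with signal 0 and $T$ rounds of optimal play. Each phase of optimal play starts from a belief that is at least $(1-\varepsilon)m$, so it earns at least $(1-\varepsilon)w^1_T(m)$. By (2), the displayed bounds hold for the lower and upper limits of $V_\delta(m)$. Letting $T\to\infty$ and then $\varepsilon\to0$ shows that these limits coincide. ∎

## 4 Undecidability: proof of Theorem 1

We may assume that $\delta_0$ and $\eta$ are rational and that $\eta\le1/40$.

An instance of Post's problem consists of five pairs $(u_j,u'_j)$ of words over $\{1,2\}$. A *solution* is a nonempty sequence $\mathbf j=j_1\cdots j_n$ such that $u_{j_1}\cdots u_{j_n}=u'_{j_1}\cdots u'_{j_n}$. It is undecidable whether a solution exists (Neary, 2015). From an instance we compute a matrix $M$ with the following properties.

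- If there is no solution, then $\gamma_\delta(m)=V_\delta(m)=v_\delta(m)=1/2$ for all $\delta$.
- If there is a solution, then $1/2-v_\delta(m)$ and $V_\delta(m)-\gamma_\delta(m)$ are bounded below by a positive constant on $[\delta_0,1)$.

Since $V_\delta(m)\le v_\delta(m)$, this proves Theorem 1 and the undecidability part of Corollary 4.

**Step 1. Two affine maps.**

Let $X$ and $Y$ be the integers whose base-3 expansions are $u_{j_1}\cdots u_{j_n}$ and $u'_{j_1}\cdots u'_{j_n}$. Set
$$\psi(\mathbf j):=(X^2,XY,Y^2,X,Y,1,\mathbf 1_{\{\mathbf j=\emptyset\}})\in\mathbf R^7.$$
Appending an index $j$ acts affinely on $X$ and on $Y$. Hence $\psi(\mathbf jj)=\psi(\mathbf j)A_j$ for integer matrices $A_1,\dots,A_5$. With $f:=(1,-2,1,0,0,-1,1)$, the number
$$\langle\psi(\mathbf j),f\rangle=(X-Y)^2-1+\mathbf 1_{\{\mathbf j=\emptyset\}}$$
is negative if and only if $\mathbf j$ is a solution.

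Let $d:=43$, and write $z=(t,z^0,\dots,z^5)\in\mathbf R\times(\mathbf R^7)^6=\mathbf R^d$. For a small rational $\varepsilon>0$, define
$$F_0(z):=\varepsilon\Big(1,\ t\psi(\emptyset)+\sum_{j=1}^5z^jA_j,\ 0,\dots,0\Big),\qquad F_1(z):=\varepsilon\,(0,0,z^0,\dots,z^4),$$
$$\Phi_0(z):=(F_0(z),\varepsilon),\qquad\Phi_1(z):=(F_1(z),\varepsilon\langle z^0,f\rangle).$$
We call the last coordinate of $\Phi_a$ the *test*. The point $z^*:=F_0(F_0(z))=(\varepsilon,\varepsilon^2\psi(\emptyset),0,\dots,0)$ does not depend on $z$.

Suppose that there is no solution. Consider the set of $z$ such that $t\ge0$ and every $z^j$ lies in the convex cone generated by the vectors $\psi(\mathbf j)$. This set contains 0 and is stable under $F_0$ and $F_1$. Both tests are nonnegative on it.

Suppose instead that $j_1\cdots j_n$ is a shortest solution. Starting from $z^*$, apply the maps $F_a$ along the word $1^{j_1}0\cdots1^{j_n}0$. After the $i$-th block, $z^0$ is a positive multiple of $\psi(j_1\cdots j_i)$, and inside a block $z^0=0$. All tests met along the way are therefore nonnegative, and the last one equals $\varepsilon$. At the endpoint $z^\dagger$, the test of $\Phi_1(z^\dagger)$ is negative.

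**Step 2. The chain.**

The $N=2d+6$ states are the pairs $(a,i)$ with $a\in\{0,1\}$ and $0\le i\le d$, together with four states $\alpha,\kappa,\beta,\beta'$. Let $c:=\eta/(2N)$ and $\sigma:=\delta_0c/12$. The payoffs are as follows.

| state | $(1,i)$ | $\alpha$ | $\kappa$ | $\beta$ | $\beta'$ | $(0,i)$ |
|---|---|---|---|---|---|---|
| $r$ | $\frac{2-\sigma}{d+1}$ | $-1+\sigma$ | $-1$ | $-2$ | $-3$ | $-4-i$ |

Let $\nu$ be the uniform distribution, let $e_\omega$ denote the unit vectors, and put $\Delta:=e_\kappa-e_\beta$. For $(z,\tau)\in\mathbf R^{d+1}$ define
$$\pi(z,\tau):=\nu+\sum_{a=0}^1\sum_{i=1}^dz_i\,(e_{(a,i)}-e_{(a,0)})+\tau\Delta.$$
The rows of $M$ are $M(\omega,\cdot):=\pi(\zeta_\omega)$. Here $\zeta_\kappa=\zeta_\beta=\zeta_{\beta'}=0$ and $\zeta_\alpha=(0,-c)$. With $\mathbf e_i$ the unit vectors of $\mathbf R^d$, the remaining $\zeta_\omega$ are determined by
$$\zeta_{(a,i)}-\zeta_{(a,0)}=\tfrac12\big(\Phi_a(\mathbf e_i)-\Phi_a(0)\big)\quad(i\ge1),\qquad\frac1N\Big(\sum_{i=0}^d\zeta_{(a,i)}+a\zeta_\alpha\Big)=\tfrac12\Phi_a(0).$$
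As $\varepsilon\to0$, one has $\zeta_{(0,i)}\to0$ and $\zeta_{(1,i)}\to-\zeta_\alpha/(d+1)$. We can thus compute an $\varepsilon$ such that $\|\zeta_\omega\|_1\le\eta/N$ for all $\omega$. Then $M$ is a transition matrix whose entries are within $\eta/N$ of $1/N$.

Every belief of the form $qM$, including $m$, equals $\pi(z,\tau)$ with $\|(z,\tau)\|_1\le\eta/N$. We only consider such beliefs. In particular, $U=(d+3)/N=1/2$.

At $\pi(z,\tau)$, let $y_1$ consist of the whole mass of the states $(1,i)$ and $\alpha$, together with mass $1/N$ on $\kappa$. Let $y_0:=\pi(z,\tau)-y_1$. Then $|y_0|=|y_1|=1/2$, $\langle y_1,r\rangle=0$ and $y_0(\kappa)=\tau$. The definition of the $\zeta_\omega$ gives $\sum_\omega y_a(\omega)\zeta_\omega=\frac12\Phi_a(z)$. Since $\pi$ is affine,
$$y_aM=\tfrac12\pi(\Phi_a(z)).\tag{4}$$
There are two cases.

- If $\tau\ge0$, then $(y_0,y_1)$ is the greedy split. It is also the only split with zero loss.
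- If $\tau<0$, no split has zero loss. The greedy split uses all of $\kappa$ and some of $\beta$: it replaces $y_1$ by $y_1+\tau e_\kappa-\frac\tau2e_\beta$.

Consequently, a flawless policy from $m$ exists if and only if the greedy policy from $m$ never meets a negative test. In that case the greedy policy is itself flawless. Applying (4) to $m=mM$ shows that the test of $m$ is $\frac\varepsilon2(1+\langle z^0,f\rangle)>0$, so $\widehat r(m)=1/2$.

If there is no solution, Step 1 and (4) show that the greedy policy is flawless from $\nu=\pi(0,0)$. By Lemma 5(a) it is flawless from $m$, and the first property follows. From now on we assume that there is a solution.

**Step 3. The greedy policy visits $p^\dagger:=\pi(z^\dagger,\varepsilon)$ with positive frequency.**

Under the greedy policy each signal has conditional probability at least $1/3$. Whatever the sign of $\tau$, the part of the greedy split that receives signal 0 differs from $y_0$ only at $\kappa$ and $\beta$, where $\zeta=0$. Signal 0 therefore leads to $\pi(\mu\Phi_0(z))$ for some $\mu>0$, and this belief has a positive test. Two more zeros lead to $\pi(z^*,\varepsilon)$, and the word $1^{j_1}0\cdots1^{j_n}0$ then leads to $p^\dagger$.

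Writing $p_n$ for the belief at the start of round $n$, we obtain $n_0$ and $c_1>0$ such that
$$\mathbf P(p_n=p^\dagger)\ge c_1\qquad\text{for all }n\ge n_0.\tag{5}$$
From $p^\dagger$, signal 1 leads to a negative test. So there is no flawless policy from $m$. By Lemma 5(b) and (c), $1/2-v_\delta(m)$ is bounded away from zero on $[\delta_0,1)$.

It remains to show that the greedy policy falls short of the value, and not merely of $1/2$.

**Step 4. The value function is almost linear.**

Write $W=W_\delta$ and $\widetilde W(x):=W(x)-|x|W(\nu)$. For $\rho\in(0,1]$, let $K_\rho$ be the convex cone of vectors $x\ge0$ whose coordinates are all within $\rho|x|/N$ of $|x|/N$. It contains $\nu$, and $yM\in K_\eta$ for every $y\ge0$.

**Claim 7.** *If $x,x',x''\in K_\eta$ and $|x''|\le|x|/2$, then $\widetilde W(x+x'-x'')\ge\widetilde W(x)-10\eta(|x'|+|x''|)$.*

**Proof.** Let $o$ be the oscillation of $W$ on the simplex. If $p\in K_\rho$ is a distribution, so are $p^\pm:=\nu\pm(p-\nu)/\rho$. One has
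$$p=(1-\rho)\nu+\rho p^+\qquad\text{and}\qquad(1+\rho)\nu=p+\rho p^-.$$
Concavity then gives $|W(p)-W(\nu)|\le\rho o$. By (1) and superadditivity, $\delta W(qM)\le W(q)\le1+\delta W(qM)$ for every distribution $q$. Hence $o\le1+2\eta o$, so $o\le2$. We conclude that $|\widetilde W(x)|\le2\rho|x|$ on $K_\rho$.

Suppose $x''\neq0$ and put $s:=|x|/(2|x''|)\ge1$. The vector $x-sx''$ has mass $|x|/2$ and lies in $K_{3\eta}$. By concavity,
$$\widetilde W(x-x'')-\widetilde W(x)\ge\frac{\widetilde W(x-sx'')-\widetilde W(x)}s\ge-\frac{5\eta|x|}s=-10\eta|x''|.$$
By superadditivity, adding $x'$ lowers $\widetilde W$ by at most $2\eta|x'|$. ∎

**Step 5. A profitable deviation at $p^\dagger$.**

The idea is to give up a little today, by trading $\alpha$ for $\kappa$, in order to move tomorrow's supply of $\kappa$ to the branch that lacks it.

Let $(y_0,y_1)$, $(y_{a0},y_{a1})$ and $(\nu_0,\nu_1)$ be the greedy splits of $p^\dagger$, $y_aM$ and $\nu$ respectively. For a small $\theta>0$, use in the first round
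$$y_1':=y_1+\theta\big((1-\sigma)e_\kappa-e_\alpha\big),\qquad y_0':=p^\dagger-y_1'.$$
This is a split because $y_0(\kappa)=\varepsilon>0$. It is obedient, and it lowers the current payoff by $\sigma\theta$. Since $e_\kappa M=\nu$ and $e_\alpha M=\nu-c\Delta$,
$$y_1'M=y_1M-\sigma\theta\nu+c\theta\Delta,\qquad y_0'M=y_0M+\sigma\theta\nu-c\theta\Delta.$$
In the second round, split these two vectors as follows:
$$\begin{aligned}y'_{11}&:=y_{11}-\sigma\theta\nu_1+c\theta(e_\kappa-\tfrac12e_\beta),&\qquad y'_{10}&:=y_{10}-\sigma\theta\nu_0-\tfrac12c\theta e_\beta,\\ y'_{01}&:=y_{01}+\sigma\theta\nu_1,&y'_{00}&:=y_{00}+\sigma\theta\nu_0-c\theta\Delta.\end{aligned}$$
These vectors are nonnegative for small $\theta$, for three reasons. The vector $y_{1b}$ is positive on the support of $\nu_b$. The test after signal 1 is negative, so $y_{11}(\beta)>0$. The test after signal 0 is positive, so $y_{00}(\kappa)>0$. Both splits are obedient, and the second-round payoff rises by $c\theta/2$.

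For $ab=11,10,01,00$, the differences $y'_{ab}M-y_{ab}M$ are respectively
$$\tfrac12c\theta\nu-\sigma\theta\nu_1M,\qquad-\tfrac12c\theta\nu-\sigma\theta\nu_0M,\qquad\sigma\theta\nu_1M,\qquad\sigma\theta\nu_0M.$$
They sum to zero. The vectors added or subtracted lie in $K_\eta$ and have total mass $(c+2\sigma)\theta$. By Claim 7, for small $\theta$ the sum $\sum_{a,b}W(y_{ab}M)$ falls by at most $10\eta(c+2\sigma)\theta$. The choice of $\theta$ does not depend on $\delta$.

Compare this deviation with two greedy rounds, both being followed by optimal play. For $\delta\ge\delta_0$, the deviation gains at least
$$\theta\Big(-\sigma+\frac{\delta c}2-10\eta\delta^2(c+2\sigma)\Big)\ge\theta\Big(\frac{\delta c}4-\frac{3\sigma}2\Big)\ge g:=\frac{\theta\delta_0c}8.$$

To conclude, let $D(p)\ge0$ be the difference between $W(p)$ and the expression in braces in (1), evaluated at the greedy split. We have just shown that, under the greedy policy,
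$$D(p_n)+\delta\,\mathbf E[D(p_{n+1})\mid p_n]\ge g\qquad\text{on }\{p_n=p^\dagger\}.$$
Telescoping gives $V_\delta(m)-\gamma_\delta(m)=(1-\delta)\sum_n\delta^{n-1}\mathbf E[D(p_n)]$. By (5), this is at least $gc_1\delta_0^{n_0-1}/2$. ∎

## 5 Computing the value: proof of Theorem 2

### 5.1 The lower bound

We use the following theorem of Goldwasser, Kalai and Rothblum (2015). Every language in P has a public-coin interactive proof with perfect completeness and soundness error $1/2$, in which the verifier runs in polynomial time and logarithmic space. The verifier has one-way access to its coins and to the prover's messages.

Let $\mathcal L\in\mathrm{EXPTIME}$, and apply this theorem to an exponentially padded version of $\mathcal L$. The configurations of the verifier then have polynomial length. From an input $x$ we can thus compute, in polynomial time, an integer $T$ (in binary) and a Boolean circuit $\Gamma$ that performs one step of the verifier.

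The circuit maps a configuration, a prover's bit and a coin to a new configuration and an *alarm* bit, which indicates rejection. The initial configuration is all zeros. In each step the prover picks his bit knowing the earlier coins, and a fair coin is then tossed.

- If $x\in\mathcal L$, the prover can ensure that the alarm never rings.
- If $x\notin\mathcal L$, then against every prover, randomized or not, it rings within $T$ steps with probability at least $1/2$.

The advisor will play the prover. The obstacle is that he has no influence on the expected belief, so his choices cannot be stored in it directly. We store each choice as the sum modulo 2 of two bits, each of which looks like a fair coin.

**Step 1. A program.**

Consider one-bit registers $B_1,\dots,B_k$, with $k\ge2$, all initially 0. There are three kinds of instructions.

- $\mathrm{toss}(j)$ writes a fair coin in $B_j$.
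- $\mathrm{choose}(j,l)$ lets the prover select a bit $c$. It writes a fair coin in $B_j$, and writes $B_j\oplus c$ in $B_l$.
- $\mathrm{check}(C)$, where $C$ is a set of pairs $(j,b)$ with distinct $j$, *fails* if $B_j\ne b$ for all $(j,b)\in C$.

Give one register to the coin of $\Gamma$. Give a pair of registers to each other input and to each gate, and represent its value by their sum modulo 2. One *pass* of the program does the following, in order:

1. Choose the prover's bit, and then toss the coin.
2. Choose the values of all gates.
3. Check that each gate is correct and that the alarm is off.
4. Choose new values for the input configuration, and check that they equal the output configuration.

Each condition involves at most six registers, so it amounts to at most 64 checks.

If $x\in\mathcal L$, the prover can repeat passes forever without failing a check. Conversely, whatever the choose instructions write, $T$ passes without a failed check describe $T$ correct steps of $\Gamma$ without alarm.

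**Step 2. The chain.**

A pass lasts $L$ rounds. It begins with a *start* round. Each toss or check then takes one round, and each $\mathrm{choose}(j,l)$ takes two rounds, devoted to $j$ and then to $l$.

A *working* state consists of a position in the pass, an index $i\in\{1,\dots,k\}$ and a bit $b$. There is also a path of $L+1$ *idle* positions. In addition, every state carries a bit $\xi$, which is drawn afresh in each round as a fair coin.

While the chain works, the position advances and $i$ stays fixed. The bit $b$ changes in two cases only.

- On entering $\mathrm{toss}(j)$, it is set to the new $\xi$ if $i=j$.
- On entering $\mathrm{choose}(j,l)$, it is redrawn as a fair coin if $i\in\{j,l\}$.

After a pass, the chain begins another pass with probability $1-\theta$, where $\theta:=1/(2T)$. Otherwise it runs through the idle path and then makes a *fresh start*, that is, it begins a pass with $i$ uniform and $b=0$. We keep only the states reachable from a fresh start. The chain is irreducible. It is aperiodic because it has cycles of lengths $L$ and $2L+1$.

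| round | payoff $r$ |
|---|---|
| idle | $-2$ |
| start | $0$ |
| toss | $0$ if $\xi=1$; $\ -2$ if $\xi=0$ |
| choose, devoted to $j$ | $k-1$ if $(i,b)=(j,1)$; $\ -2$ if $(i,b)=(j,0)$; $\ -1$ if $i\ne j$ |
| $\mathrm{check}(C)$ | $\mathbf 1_{\{(i,b)\in C\}}-1/k$ if $\xi=1$; $\ -1$ if $\xi=0$ |

Note that $|r|\le k$, and that $|1+r|\ge1/2$ whenever $r\ne-1$.

**Step 3. If $x\in\mathcal L$, there is a flawless policy from a fresh start.**

The advisor sends 0 in idle rounds and 1 in start rounds, so the investor always knows the position. From each fresh start on, the advisor runs the program with a winning prover, so that the registers are functions of past signals. Between instructions he maintains the following invariant: given the signals, $i$ is uniform and $b=B_i$.

In $\mathrm{toss}(j)$ he sends $\xi$, which becomes $B_j$. There is no mistake, and $s_n=0$.

In the first round of $\mathrm{choose}(j,l)$, with prover's bit $c$, he sends $b$ if $i=j$, sends $b\oplus c$ if $i=l$, and sends an independent fair coin otherwise. This signal is a fair coin independent of $i$, and it becomes $B_j$. In the second round he sends $B_l=B_j\oplus c$. In both rounds, the signal is conditionally independent of $i$, and it equals $b$ when $i$ is the register concerned. So there is no mistake, and $s_n$ is a multiple of $\frac1k(k-1)-\frac{k-1}k=0$.

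In $\mathrm{check}(C)$, let $h\ge1$ be the number of pairs $(j,b)\in C$ with $B_j=b$. He sends 1 if $\xi=1$. If $\xi=0$, he sends 1 with probability $(h-1)/k$. There is no mistake, and
$$s_n=\frac12\cdot\frac{h-1}k-\frac12\cdot\frac{h-1}k=0.$$
This signal reveals nothing about $(i,b)$.

The invariant is preserved in each case. By Lemma 5(a), $V_\delta(m)=v_\delta(m)=U$.

**Step 4. If $x\notin\mathcal L$, every policy from $m$ has a substantial loss.**

Fix a policy from $m$. Let $H:=L(T+1)$ and $\lambda:=\ell_1+\dots+\ell_H$. Let $\mathcal M$ be the event that a mistake occurs by round $H$, so that $\mathbf P(\mathcal M)\le2\lambda$.

Read the rounds $L+1,\dots,H$ as $T$ passes. Define the *announced* registers as follows: they start at 0, and each toss or choose round writes its signal in the register concerned. For a round $n$ that is read as a check, let $G_n$ be the event that

- $a_1=\dots=a_L=0$;
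- the signal is 1 in each of the rounds $L+1,2L+1,\dots$ that precede $n$;
- the announced registers fail this check.

This event depends only on $a_1,\dots,a_{n-1}$.

Consider what happens on $G_n\setminus\mathcal M$. The state $\omega_{L+1}$ is not idle, and none of the first $L$ states is a start. So $\omega_{L+1}$ is a fresh start. The later signals show that the chain keeps working until round $n$. As there is no mistake, $b$ equals the announced value of $B_i$ in round $n$, and therefore $(i,b)\notin C$. Thus $a_nr(\omega_n)\le-\frac1k\mathbf 1_{\{\xi_n=1\}}$ on $G_n\setminus\mathcal M$.

Since $\xi_n$ is independent of $G_n$,
$$-\lambda\le\mathbf E[s_n\mathbf 1_{G_n}]=\mathbf E[a_nr(\omega_n)\mathbf 1_{G_n}]\le-\frac1k\Big(\frac{\mathbf P(G_n)}2-\mathbf P(\mathcal M)\Big)+k\,\mathbf P(\mathcal M).$$
It follows that $\mathbf P(G_n)\le2k(2k+3)\lambda\le7k^2\lambda$.

Now let $\mathcal F$ be the event that $\omega_{L+1}$ is a fresh start and that the chain keeps working until round $H$. The mean time between fresh starts is $L/\theta+L+1\le3L/\theta$. Hence
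$$\mathbf P(\mathcal F)\ge\frac\theta{3L}(1-\theta)^T\ge\frac1{12LT}.$$
The decisions to go idle are independent of the past and of the bits $\xi$. So, given $\mathcal F$, the bit $\xi$ of each toss round is still a fair coin independent of all earlier states and signals. The announced prover's bits therefore define a randomized prover facing these coins. With conditional probability at least $1/2$, the alarm rings within $T$ steps.

Outside $\mathcal M$ the announced coins are the true ones, so in that case some $G_n$ occurs. We obtain
$$\frac1{24LT}\le\mathbf P(\mathcal M)+\sum_n\mathbf P(G_n)\le8k^2H\lambda.$$
Thus $\lambda\ge1/(192k^2H^2)$. By Lemma 5(b), for all $\delta\ge1-1/H$,
$$V_\delta(m)\le v_\delta(m)\le U-\frac1{576k^2H^3}.$$

The chain, the number $U$, this gap and $\delta=1-1/H$ can all be computed in polynomial time. This proves the lower bound in Theorem 2, and completes the proof of Corollary 4. ∎

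### 5.2 The upper bound

Let $N=|\Omega|$. We first reduce to a finite horizon $T$.

For $\delta<1$, take $T\ge\ln(1/\varepsilon)/(1-\delta)$. Then $V_\delta(m)$ is within $\varepsilon$ of $(1-\delta)w^\delta_T(m)$.

For $\delta=1$, all entries of $M^{N^2}$ are positive, hence at least exponentially small in the input size. Lemma 6 then applies with an exponentially large $S$. For $T\ge S/\varepsilon$, the value $V_1(m)$ is within $2\varepsilon$ of $w_T^1(m)/T$.

It is thus enough to compute $w_T(m):=w^\delta_T(m)$ to within $\varepsilon$, in time $(T\cdot\text{input size}/\varepsilon)^{O(N)}$. Our Lipschitz bound for $w_T$ is exponential in $T$, so we use a geometric grid.

Let $K\ge1$ be the least number such that $r(\omega)\le K|r(\omega')|$ whenever $r(\omega')<0$, and set $C:=2+2K$. Suppose that $\langle y,r\rangle\ge0$ and that mass $u$ is removed from $y$. The inequality can then be *repaired* by removing a further mass of at most $Ku$ from negative states.

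**Claim 8.** *For $x,e\ge0$, one has $w_t(x+e)\le w_t(x)+C^t|e|$.*

**Proof.** Take an optimal split of $x+e$. Remove $e$ from its two parts, repair $y_1$, and move the mass removed in the repair to $y_0$. This gives an obedient split of $x$, in which at most $(1+K)|e|$ has been removed from the two parts together. By induction and monotonicity, the payoff falls by at most $(1+K)(1+C^{t-1})|e|\le C^t|e|$. ∎

Let $\mu:=\varepsilon/(8T^2)$ and $\epsilon_0:=\varepsilon/(4TC^T)$, and put $\vartheta:=\epsilon_0/((2+K)N)$. Let $Q$ be the set of nonzero vectors each of whose coordinates is either 0 or a power of $1-\mu$ in $[\vartheta/4,1]$.

**Claim 9.** *For every distribution $y$ there are $q\in Q\cup\{0\}$ and $e\ge0$ such that $q\le y$, $q+e\ge(1-\mu)^2y$ and $|e|\le\epsilon_0$. If $\langle y,r\rangle\ge0$, one can also ensure that $\langle q,r\rangle\ge0$.*

**Proof.** Delete the coordinates of $y$ that are below $\vartheta$. If $\langle y,r\rangle\ge0$, repair the result, and delete the coordinates that the repair has brought below $\vartheta$. In all, this removes mass at most $\epsilon_0$. Next multiply the coordinates of negative states by $1-\mu$, and round every nonzero coordinate down to a power of $1-\mu$. Nonnegative states retain at least a fraction $1-\mu$ of their mass, and negative states retain at most that fraction. So the inequality is preserved. ∎

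Define $\widehat w_0:=0$ and
$$\widehat w_t(x):=\max\Big\{\sum_{q\in Q}c_q\big(|q|\mathbf 1_{\{\langle q,r\rangle\ge0\}}+\delta\,\widehat w_{t-1}(qM)\big)\ :\ c\ge0,\ \sum_qc_q\,q\le x\Big\}.$$
By induction,
$$w_t(x)\ \ge\ \widehat w_t(x)\ \ge\ (1-\mu)^{2t}w_t(x)-tC^t\epsilon_0|x|.$$
The first inequality holds because $w_t$ is homogeneous, superadditive and nondecreasing. For the second, take an optimal split $(y_0,y_1)$ of $x$. Apply Claim 9 to each nonzero $y_a/|y_a|$, give the resulting $q$ the weight $|y_a|$, and use Claim 8 for the continuation payoff.

Since $w_T(m)\le T$, it follows that $\widehat w_T(m)$ is within $\varepsilon/2$ of $w_T(m)$.

Each coordinate of the grid takes $O(\mu^{-1}\ln(4/\vartheta))$ values. This is polynomial in $T$, $1/\varepsilon$ and the input size, and so is the length of these values. Each $\widehat w_t(qM)$ is the value of a linear program with $|Q|$ variables. To keep the numbers short, we round each $\widehat w_t(qM)/|q|$ to within $\varepsilon/(2T)$. As $\sum_qc_q|q|\le|x|$, this adds at most $\varepsilon/2$ to the final error. The running time is as required. ∎

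## 6 Almost always or almost never: proof of Theorem 3

We may assume that $1/\varepsilon$ is a prime. It suffices to obtain a gap between $1-6\varepsilon$ and $14\varepsilon$.

A set of vertices of a hypergraph is *independent* if it contains no edge. We use a theorem of Dinur et al. (2005), in the bounded-degree form given by Guruswami and Lee (2017). It implies that, for suitable constant bounds on edge sizes and degrees, it is NP-hard to distinguish the following two cases for a hypergraph with $k$ vertices.

- **Case 1.** Some independent set has at least $(1-\varepsilon)k$ vertices.
- **Case 2.** Every independent set has at most $\varepsilon^3k$ vertices.

We also need a difference set. For a prime $p$ and $L=(p^{j+1}-1)/(p-1)$, there is a set $C\subset\mathbf Z_L$ of size $(p^j-1)/(p-1)$ such that all nonzero residues are differences of two elements of $C$ in equally many ways (Singer, 1938). It consists of the exponents of the trace-zero powers of a generator of $\mathbf F_{p^{j+1}}^*$, and can be computed in time polynomial in $L$.

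Take $p=1/\varepsilon$, and take the least such $L$ with $L\ge k/\varepsilon$. The density $q:=|C|/L$ lies in $[\varepsilon/2,\varepsilon]$.

**Claim 10.** *A nonempty set $X\subset\mathbf Z_L$ is disjoint from $C+o$ for at most $L/(q|X|)$ values of $o$.*

**Proof.** Let $o$ be uniform. Each point belongs to $C+o$ with probability $q$. Two distinct points both do with probability $\frac{|C|(|C|-1)}{L(L-1)}\le q^2$. So $|X\cap(C+o)|$ has mean $q|X|$ and variance at most $q|X|$, and Chebyshev's inequality applies. ∎

**Step 1. The chain.**

Let $\phi$ map $\mathbf Z_L$ to the vertices, so that each vertex has $\lfloor L/k\rfloor$ or $\lceil L/k\rceil$ preimages. A *track* is a pair $f=(x,Z)$, where $x\in\mathbf Z_L$ and the set $Z$ is obtained by picking, in each edge that contains $\phi(x)$, one vertex other than $\phi(x)$. The number $F$ of tracks is $O(L)$. Set
$$D_f:=\{d\in\{1,\dots,L-1\}:\ x-d\in C\cup\phi^{-1}(Z)\}.$$

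The states are a *rest* state and the pairs $(f,d)$ with $0\le d<L$. From rest, the chain *departs* with probability $\theta$ to $(f,L-1)$, where $f$ is uniform, and otherwise it stays at rest. It moves from $(f,d)$ to $(f,d-1)$, and from $(f,0)$ back to rest.

The *ends* $(f,0)$ have payoff $\rho$. The *disasters* $(f,d)$ with $d\in D_f$ have payoff $-R$. All other states have payoff $-1$. The parameters are
$$T:=2L/\varepsilon,\qquad\theta:=\varepsilon/T,\qquad\rho:=2F/\theta,\qquad R:=2\rho^2L^2/\varepsilon,$$
and we consider any $\delta\ge1-\varepsilon/T$.

The investor thus invests only in the hope that some track is about to end. Each investment rules out the tracks that are passing through a disaster at that time. The set $C$ forces the advisor to keep to a few alignments of rounds with vertices.

**Step 2. In Case 1, $V_\delta(m)\ge1-6\varepsilon$.**

Let $I$ be an independent set with at least $(1-\varepsilon)k$ vertices, and let $S:=\phi^{-1}(I)\setminus C$. Then $|S|\ge(1-3\varepsilon)L$.

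Cut time into blocks, and number the rounds of each block $1,\dots,T$. A round $n$ is a *target* if $n>2L$ and $n\bmod L\in S$. There are at least $(1-4\varepsilon)T$ targets in a block. The advisor sends 1 in a target round $n$ if no disaster has occurred in a target round of the block, up to and including $n$. In all other cases he sends 0.

Condition on everything that precedes the block. With probability at least $1-T\theta=1-\varepsilon$ there is no departure during the block. The chain then rests from round $L+1$ on, and every target gets signal 1. So the block yields at least $(1-5\varepsilon)T$.

We now check obedience at a target $n$. Let $x=n\bmod L$. As $I$ is independent, there is a track $f=(x,Z)$ with $Z\cap I=\emptyset$. With probability at least $(1-\varepsilon)\theta/F\ge1/\rho$, the first departure of the block is from round $n-L$ and enters $f$.

On this event $\omega_n=(f,0)$. The chain rests at all targets up to round $n-L$. A target $n-d$ with $0<d<L$ has $x-d\in S$, so $d\notin D_f$. Hence $a_n=1$ on this event.

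Since $r(\omega_n)\ge-1$ whenever $a_n=1$, the conditional expectation of $a_nr(\omega_n)$ is at least $\rho\cdot\frac1\rho-1=0$. Only one sequence of earlier signals in the block is compatible with $a_n=1$, so the policy is obedient. By (2), $V_\delta(m)\ge(1-5\varepsilon)\delta^{T-1}\ge1-6\varepsilon$.

**Step 3. In Case 2, $V_\delta(m)\le14\varepsilon$.**

Fix an obedient policy and consider the rounds $1,\dots,L$. Say that a track $f$ *covers* round $n$ if $a_{n-d}=0$ for all $d\in D_f$ with $d<n$. Let $G$ be the event that no track covers $n$. It depends only on the earlier signals.

By obedience, in any given round, signal 1 and a disaster occur together with probability at most $\rho/R$. If $G$ holds and $\omega_n$ is an end, they have occurred together in some earlier round. Applying obedience on $G$,
$$\mathbf P(G,\,a_n=1)\le(1+\rho)\,\mathbf P(G,\,\omega_n\text{ is an end})\le(1+\rho)\frac{L\rho}R\le\frac\varepsilon L.$$
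So, with probability at least $1-\varepsilon$, every round of $A:=\{n\le L:a_n=1\}$ is covered.

On this event, choose a covering track $(x_n,Z_n)$ for each $n\in A$, and call $o_n:=n-x_n\in\mathbf Z_L$ the *offset* of $n$. By the definition of $D_f$,
$$n'-o_n\notin C\cup\phi^{-1}(Z_n)\qquad\text{for all }n'<n\text{ in }A.\tag{6}$$

The vertices $\phi(x_n)$ of the rounds with a given offset form an independent set. Indeed, suppose that they include an edge, and take the last of these rounds $n$ whose vertex lies in that edge. Then $Z_n$ contains another vertex of the edge. That vertex is $\phi(x_{n'})=\phi(n'-o_n)$ for an earlier round $n'$ with the same offset, contrary to (6). Each offset is therefore used at most $\varepsilon^3k\lceil L/k\rceil\le2\varepsilon^3L$ times.

If $|A|>\lceil\varepsilon L\rceil$, let $X$ consist of the first $\lceil\varepsilon L\rceil$ elements of $A$. By (6), every later $n\in A$ satisfies $X\cap(C+o_n)=\emptyset$. By Claim 10, these later rounds use at most $2/\varepsilon^2$ offsets. In all cases, therefore,
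$$|A|\le\lceil\varepsilon L\rceil+4\varepsilon L\le6\varepsilon L.$$

It follows that $w^1_L(m)\le7\varepsilon L$. Lemma 6 gives $V_\delta(m)\le7\varepsilon/\delta^{L-1}\le14\varepsilon$.

The bounds of Steps 2 and 3 hold for every $\delta\ge1-\varepsilon/T$, and hence also for $\delta=1$. The construction takes polynomial time, and $T/\varepsilon=O(L)$. ∎
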